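# A short proof of the log motivic Gysin isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Park's Gysin isomorphism for a closed immersion of log smooth divided log spaces over an arbitrary base. We construct strict étale tubular neighbourhoods directly from log étale coordinates, which always exist locally. This removes the reduction to saturated morphisms and the polyhedral geometry behind it. No earlier purity or Gysin theorem is used.

## 1. Introduction

### 1.1. The theorem

Fix a noetherian scheme $B$ of finite dimension. A *log scheme* means a noetherian fs log scheme of finite dimension over $B$, with Zariski log structure. Fibre products are taken in the fs category. Affine space $\mathbb A^c$ has the trivial log structure, and $\square$ is $\mathbb P^1$ with log structure at $\infty$.

Divided log spaces [P2] are obtained from log schemes by locally inverting log blow-ups. They provide complements and blow-ups for non-strict closed immersions. We recall what we need about them in §4.

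We fix a coefficient system $\mathscr T$ with the following properties.

* **(T1)** $\mathscr T$ is a dividing Nisnevich sheaf of pointed, presentably symmetric monoidal ∞-categories on log schemes.
* **(T2)** For log smooth $p\colon Y\to S$, the functor $p^*$ has a left adjoint $p_\sharp$. Put $M_S(Y)=p_\sharp\mathbf 1$.
* **(T3)** For log smooth $Y\to S$, the map $M_S(Y\times\mathbb A^1)\to M_S(Y)$ is an isomorphism.
* **(T4)** For strict smooth $Y\to S\times\square$, the map $M_S(Y\times_\square\mathbb A^1)\to M_S(Y)$ is an isomorphism.

Every $\mathscr T$ satisfying the axioms of [P1, §1.2] has these properties. In particular, (T4) is a special case of the ver-invariance assumed there. Indeed, $Y\to S$ is strict away from $\infty$, and over $\infty$ it induces the non-vertical maps $P\to P\oplus\mathbb N$ on characteristic monoids. So the vertical boundary $\partial_SY$ is the fibre over $\infty$.

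Both $\mathscr T$ and $M$ extend to divided log spaces (§4.2). For $U$ open in $Y$, write $M_S(Y/U)$ for the cofibre of $M_S(U)\to M_S(Y)$.

A *pair* $(X,Z)$ over a divided log space $S$ is a closed immersion $Z\to X$ of log smooth divided log spaces over $S$. A *strict pair* over a log scheme $S$ is a strict closed immersion of log smooth log schemes over $S$. In both settings put
$$
D_ZX=\mathrm{Bl}_{Z\times0}(X\times\square)-\mathrm{Bl}_{Z\times0}(X\times0),
\qquad N_ZX=D_ZX\times_\square\{0\}.
$$
For strict pairs these are the usual blow-ups, with the pulled-back log structure. The fibres over $1$ and $0$ give the *deformation diagram*
$$
(X,Z)\longrightarrow(D_ZX,\;Z\times\square)\longleftarrow(N_ZX,\;Z). \tag{1}
$$
It is a diagram over $X$.

**Theorem** (Park [P1, Theorems 1.2.1 and 3.4.1]). *Let $S$ be a divided log space and $(X,Z)$ a pair over $S$. Then the maps*
$$
M_S(X/X-Z)\longrightarrow M_S(D_ZX/D_ZX-Z\times\square)\longleftarrow M_S(N_ZX/N_ZX-Z) \tag{2}
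$$
*induced by (1) are isomorphisms in $\mathscr T(S)$. Hence there is a natural isomorphism*
$$
M_S(X/X-Z)\simeq M_S(N_ZX/N_ZX-Z).
$$

The maps (2) are those of [P1], so we obtain the same isomorphism, with the same naturality.

### 1.2. Previous proofs

For smooth schemes the theorem is due to Morel and Voevodsky [MV, §3, Theorem 2.23]. Binda, Park and Østvær proved a logarithmic version, without $\mathbb A^1$-invariance, over a base with trivial log structure [BPØ, Theorem 7.5.4].

To my knowledge, the only previous proof in the generality above is in [P1]. After passing to strict pairs, it has four stages.

1. It introduces *pans* (fans up to subdivision). By an induction over Čech cubes of half-spaces, it proves that motives are invariant under localization at critical faces (§§3.1–3.2).
2. It combines this with theorems on exactification and saturation to find a log smooth $g\colon S'\to S$ such that $g^*$ is conservative and $X\times_SS'\to S'$ is saturated (§3.3).
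3. Over $S'$, it obtains strict étale coordinates from [P2, Proposition C.1], which requires a torsion-free relative characteristic group.
4. It applies [BPØ, Theorem 7.5.4].

Park's 2026 version without $\mathbb A^1$-invariance [P3, Proposition 3.1 and Theorem 4.1] assumes that $X$ and $Z$ are saturated over $S$. Its proof follows stages 3 and 4.

### 1.3. What is new

Proposition 2 shows that **every** strict pair has strict étale tubular neighbourhoods, Zariski locally on $X$. It needs no base change and no hypothesis of exactness, saturation or torsion-freeness. It replaces stages 1–3, and a direct calculation on affine space replaces stage 4.

The construction adapts the fibre product trick of [MV, §3, Lemma 2.28], and §3 follows their scheme of descent and excision. The new observation is that the coordinates used in this trick need not be strict. With log étale coordinates, the two resulting projections are automatically strict near $Z$.

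The proof also needs fewer axioms than [P1] assumes. It does not use localization, base change, the projection formula, stability, invertibility of the Tate twist, or generation. Ver-invariance enters only through (T4).

No result of [P1] is used. The logarithmic inputs are the four standard facts listed in §2 and, from [P2], the construction and local description of the spaces in the statement.

## 2. Tubular neighbourhoods

Write $\Omega$ for logarithmic differentials and $\overline{\mathcal M}=\mathcal M/\mathcal O^\times$. We use the following facts.

* **(L1)** If $X\to S$ is log smooth, then $\Omega_{X/S}$ is locally free of finite rank. For a strict pair $(X,Z)$ with ideal $I$, the sequence $0\to I/I^2\to\Omega_{X/S}|_Z\to\Omega_{Z/S}\to0$ is exact and locally split. See [K, 3.10] and [O, IV.3.2.2].
* **(L2)** A morphism $f\colon X\to Y$ of log smooth log schemes over $S$ is log étale if and only if $f^*\Omega_{Y/S}\to\Omega_{X/S}$ is an isomorphism [K, 3.12].
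* **(L3)** A strict morphism is log étale if and only if its underlying morphism of schemes is étale [K, 3.8].
* **(L4)** If $f\colon X\to Y$ induces an isomorphism $\overline{\mathcal M}_{Y,f(x)}\to\overline{\mathcal M}_{X,x}$, then $f$ is strict on a neighbourhood of $x$. See [BPØ, Lemma A.4.4].

The next lemma is known [BPØ, Lemma A.11.2]. We include a proof.

**Lemma 1.** *If $Z\to Y$ is log étale, then the diagonal $\Delta\colon Z\to W=Z\times_YZ$ is a strict open immersion.*

*Proof.* Let $z\in Z$ and $w=\Delta(z)$. The first projection and $\Delta$ give maps
$$
\overline{\mathcal M}_{Z,z}\longrightarrow\overline{\mathcal M}_{W,w}\xrightarrow{\ \Delta^*\ }\overline{\mathcal M}_{Z,z}
$$
whose composite is the identity. Thus $\overline{\mathcal M}^{\rm gp}_{W,w}=\overline{\mathcal M}^{\rm gp}_{Z,z}\oplus C$. The group $C$ is free of finite rank, because $W$ is fs.

The zero derivation, together with the map $m\mapsto1\otimes[m]$ on $\mathcal M_{W,w}$, is a log derivation of $W/Z$ with values in $k(w)\otimes C$. Indeed, either $m$ is a unit and $[m]=0$, or $m$ maps to $0$ in $k(w)$. Since $\Omega_{W/Z}=0$, this log derivation vanishes. Hence $k(w)\otimes C=0$, and so $C=0$.

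The surjection $\Delta^*$ is therefore also injective, so $\Delta$ is strict. It is log étale by (L2), applied over $Y$. By (L3) its underlying morphism is étale. That morphism is a section of the projection, hence a monomorphism, and an étale monomorphism is an open immersion. ∎

An *excision morphism* $(V,Z)\to(X,Z)$ of strict pairs over $S$ is a strict étale $S$-morphism $V\to X$ that is the identity on $Z$ and satisfies $V\times_XZ=Z$. A *tubular neighbourhood* of $(X,Z)$ is a diagram of excision morphisms
$$
(X,Z)\xleftarrow{\ u\ }(V,Z)\xrightarrow{\ v\ }(Z\times\mathbb A^c,\;Z\times0).
$$
If $(X,Z)$ has one, then so does $(U,U\cap Z)$ for every open $U\subset X$. To see this, replace $V$ by $u^{-1}(U)\cap v^{-1}((U\cap Z)\times\mathbb A^c)$.

**Proposition 2.** *Let $(X,Z)$ be a strict pair over a log scheme $S$. Every point $z\in X$ has an open neighbourhood $U$ such that $(U,U\cap Z)$ has a tubular neighbourhood.*

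*Proof.* If $z\notin Z$, take $U=X-Z$ and $V=\emptyset$. Assume $z\in Z$, and let $I$ be the ideal of $Z$.

*Coordinates.* Choose $t_1,\dots,t_c\in I_z$ lifting a basis of $(I/I^2)_z$. They generate $I_z$ by Nakayama's lemma.

The module $\Omega_{X/S,z}$ is generated by the elements $d\log m$ with $m\in\mathcal M_{X,z}$. Indeed, for $a\in\mathcal O_{X,z}$, one of $a$ and $1+a$ is a unit $b$, and then $da=b\,d\log b$. So we can choose $m_1,\dots,m_d\in\mathcal M_{X,z}$ such that the $d\log m_i$ restrict to a basis of $\Omega_{Z/S,z}$. By (L1) and Nakayama's lemma,
$$
d\log m_1,\dots,d\log m_d,\ dt_1,\dots,dt_c
$$
is a basis of $\Omega_{X/S,z}$. Shrink $X$ so that the $m_i$ and $t_j$ are global sections and these statements hold everywhere.

Put $Y=S\times\operatorname{Spec}(\mathbb N^d\to\mathbb Z[\mathbb N^d])$. The $m_i$ define $m\colon X\to Y$, and the $t_j$ define $t\colon X\to\mathbb A^c$. By (L2), both
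$$
(m,t)\colon X\to Y\times\mathbb A^c\qquad\text{and}\qquad m|_Z\colon Z\to Y
$$
are log étale. They need not be strict.

*The fibre product.* Form the cartesian square
$$
\begin{array}{ccc}
V_0&\xrightarrow{\quad v\quad}&Z\times\mathbb A^c\\
{\scriptstyle u}\big\downarrow&&\big\downarrow{\scriptstyle m|_Z\times\mathrm{id}}\\
X&\xrightarrow{\ (m,t)\ }&Y\times\mathbb A^c .
\end{array}
$$
Then $u$ and $v$ are log étale. Pulling the square back to $Y\times0$ gives
$$
u^{-1}(Z)=v^{-1}(Z\times0)=Z\times_YZ,
$$
a strict closed subscheme of $V_0$. By Lemma 1, the complement of the diagonal in $Z\times_YZ$ is closed in $V_0$. Remove it to obtain an open $V_1\subset V_0$. Now $Z$ is a strict closed subscheme of $V_1$, and in $V_1$ it equals both $u^{-1}(Z)$ and $v^{-1}(Z\times0)$.

*Strictness.* For $x\in Z$, consider
$$
\overline{\mathcal M}_{X,x}\xrightarrow{\ u^*\ }\overline{\mathcal M}_{V_1,x}\longrightarrow\overline{\mathcal M}_{Z,x}.
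$$
The second map and the composite are isomorphisms, since $Z\to V_1$ and $Z\to X$ are strict. So $u^*$ is an isomorphism. The same argument applies to $v$, since the zero section is strict.

By (L4), both $u$ and $v$ are strict on an open neighbourhood $V$ of $Z$ in $V_1$. By (L3) they are strict étale there. ∎

**Example.** Let $k$ be a field of characteristic different from $2$. Take $S=\operatorname{Spec}k[s]$ and $X=\operatorname{Spec}k[y,a^{\pm1}]$, with log structures generated by $s$ and $y$. Put $s=ay^2$ and $Z=\{a=1\}$. Then $X\to S$ is not saturated, and the coordinate map $(s,a-1)$ is ramified along $y=0$. The construction nevertheless gives the strict étale maps
$$
u(y,w)=(y,w^2),\qquad v(y,w)=(wy,\,w^2-1)
$$
on $V=\operatorname{Spec}k[y,w^{\pm1},(w+1)^{-1}]$.

## 3. The theorem for strict pairs

For $E\in\mathscr T(S)$ and $Y$ log smooth over $S$, adjunction gives
$$
\operatorname{Map}_{\mathscr T(S)}(M_S(Y),E)\simeq\operatorname{Map}_{\mathscr T(Y)}(\mathbf 1,E|_Y). \tag{3}
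$$
By (T1), the right side is a sheaf in $Y$. So $M_S$ sends Čech nerves of Zariski coverings to colimit diagrams, and strict Nisnevich distinguished squares to pushouts. Formula (3) also shows that $g_\sharp M_{S'}(Y)\simeq M_S(Y)$, naturally in $Y$, for log smooth $g\colon S'\to S$.

Blow-ups commute with flat base change. Hence, for strict étale $X'\to X$, the deformation diagram of $(X',Z\times_XX')$ is the base change of (1) to $X'$.

Call $(X,Z)$ *good over $S$* if both maps in (2) are isomorphisms.

**Lemma 3.**

*(a) If $g\colon S'\to S$ is log smooth and $(X,Z)$ is good over $S'$, then it is good over $S$.*

*(b) Let $\{X_\alpha\to X\}$ be a finite Zariski covering. If the pullback of $(X,Z)$ to every $X_{\alpha_0}\times_X\cdots\times_XX_{\alpha_n}$ is good over $S$, then so is $(X,Z)$.*

*(c) For an excision morphism $(V,Z)\to(X,Z)$, the source is good over $S$ if and only if the target is.*

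*Proof.* (a) Apply $g_\sharp$ to (2).

(b) Pull the covering back to the three spaces in (1) and to the three open complements. By Čech descent, (2) is a colimit of the corresponding diagrams for the $X_{\alpha_0}\times_X\cdots\times_XX_{\alpha_n}$.

(c) Let $(Y,T)$ be one of the three terms of (1). The map $T\to X$ factors through $Z$. So $Y_V=Y\times_XV\to Y$ is strict étale and is an isomorphism over $T$. Together with $Y-T\to Y$, it defines a strict Nisnevich distinguished square. Therefore
$$
M_S(Y_V/Y_V-T)\xrightarrow{\ \simeq\ }M_S(Y/Y-T).
$$
These maps identify the diagrams (2) for $(V,Z)$ and $(X,Z)$. ∎

**Lemma 4.** *For every log scheme $Z$, the strict pair $(Z\times\mathbb A^c,Z\times0)$ is good over $Z$.*

*Proof.* Let $x_1,\dots,x_c$ be the coordinates on $\mathbb A^c$, and let $\tau$ be the coordinate on $\mathbb A^1\subset\square$. Put $D=D_Z(Z\times\mathbb A^c)$.

Over $\square-0$, the space $D$ is $Z\times\mathbb A^c\times(\square-0)$. Over $\mathbb A^1$, it is the blow-up chart
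$$
\operatorname{Spec}_Z\mathcal O_Z[x_1/\tau,\dots,x_c/\tau,\ \tau]\;\cong\;Z\times\mathbb A^c\times\mathbb A^1,
$$
in which $Z\times\mathbb A^1$ is cut out by the $x_j/\tau$.

Thus $D$ and $D-Z\times\square$ are strict smooth over $Z\times\square$. By (T4) we may replace both by their restrictions to $\mathbb A^1$. The maps (2) are then induced by the sections at $1$ and $0$,
$$
(Z\times\mathbb A^c,\;Z\times0)\rightrightarrows(Z\times\mathbb A^c\times\mathbb A^1,\;Z\times0\times\mathbb A^1).
$$
They are isomorphisms by (T3), applied to $Z\times\mathbb A^c$ and $Z\times(\mathbb A^c-0)$. ∎

**Proposition 5.** *Every strict pair $(X,Z)$ over a log scheme $S$ is good over $S$.*

*Proof.* Since $Z\to S$ is log smooth, Lemmas 4 and 3(a) show that $(Z\times\mathbb A^c,Z\times0)$ is good over $S$. By Lemma 3(c), every strict pair that has a tubular neighbourhood is good.

By Proposition 2, $X$ has a finite cover by opens that have tubular neighbourhoods. Their intersections have tubular neighbourhoods too. Lemma 3(b) finishes the proof. ∎

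## 4. Divided log spaces

The general case follows by one more application of Zariski descent.

### 4.1. Recollections from [P2]

Divided log spaces form a full subcategory of the dividing Zariski sheaves of sets on log schemes. Let $h_X$ denote the sheaf associated with a log scheme $X$. The functor $h$ preserves fibre products and inverts dividing covers.

Call a divided log space *representable* if it is isomorphic to $h_X$, where $X$ is a finite disjoint union of log schemes admitting strict maps to toric log schemes. An *atlas* is a Zariski cover with representable source. We use the following facts.

* **(D1)** Divided log spaces are closed under fibre products. Log smooth morphisms, closed immersions and Zariski covers are stable under composition and base change. Zariski covers are log smooth and are epimorphisms of sheaves. Every space has an atlas, and all terms of the Čech nerve of an atlas are representable. See [P2, §§3–4 and Proposition 6.5].

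* **(D2)** A log smooth morphism of representable spaces is isomorphic to the image under $h$ of a log smooth morphism of log schemes. If $(\mathcal X,\mathcal Z)$ is a pair over $\mathcal S$, with $\mathcal X$ and $\mathcal S$ representable, then $\mathcal Z\to\mathcal X\to\mathcal S$ is isomorphic to the image of a strict pair $Z\to X\to S$.

* **(D3)** Open complements commute with base change, and blow-ups of pairs commute with log smooth base change. For the strict pairs in (D2), they are the images under $h$ of the usual complements and blow-ups. Thus (1), with its open complements, is compatible with $h$ and with pullback along Zariski covers. See [P2, §§8–9], in particular Lemma 9.7 and the constructions in Theorems 8.6 and 9.12.

Here is how to read (D2) from [P2]. Propositions 6.3 and 6.7 and Lemmas 3.4 and 3.12 give a log smooth $X\to S$ and a strict closed immersion $Z\to X$. By Lemma 3.11, some dividing cover $Z'$ of $Z$ is log smooth over $S$. By Example 3.9(1), there is a dividing cover $X'\to X$ such that $Z'\times_XX'\to X'$ is a strict closed immersion. This is the required strict pair.

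### 4.2. The extension of $\mathscr T$ and $M$

We construct the extension used in the statement, so as not to rely on [P1, §2].

The sheaf $\mathscr T$ extends uniquely to a functor on dividing Zariski sheaves of spaces that sends colimits to limits [L, Proposition 1.3.1.7]. Restrict it to divided log spaces. Explicitly,
$$
\mathscr T(\mathcal X)=\lim_{h_Y\to\mathcal X}\mathscr T(Y).
$$
Then $\mathscr T(h_X)=\mathscr T(X)$. Moreover, $\mathscr T$ satisfies Čech descent along epimorphisms of sheaves, and hence along Zariski covers.

Any other extension with Zariski descent, such as that of [P1], maps canonically to this one. The map is an equivalence on representable spaces, hence everywhere by (D1).

Next, let $g\colon\mathcal S'\to\mathcal S$ be an atlas with Čech nerve $\mathcal S'_\bullet$. Then $\mathscr T(\mathcal S)=\lim\mathscr T(\mathcal S'_\bullet)$, and this limit can be computed using only the face maps. By (D2) and (T2), pullback along each face map preserves limits. So $g^*$ is conservative and preserves limits.

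Let $p\colon\mathcal X\to\mathcal S$ be log smooth. Choose an atlas $\mathcal X_0\to\mathcal X\times_{\mathcal S}\mathcal S'$. We obtain
$$
\text{an atlas } e\colon\mathcal X_0\to\mathcal X\quad\text{and a log smooth } f\colon\mathcal X_0\to\mathcal S',\quad\text{with } pe=gf. \tag{4}
$$
By (D2) and (T2), the functor $e^*p^*\simeq f^*g^*$ preserves limits. Since $e^*$ is conservative and preserves limits, $p^*$ preserves limits. It also preserves colimits, so the adjoint functor theorem gives a left adjoint $p_\sharp$. Put $M_{\mathcal S}(\mathcal X)=p_\sharp\mathbf 1$.

Formula (3) now holds for divided log spaces. By (D3), the proofs of Lemma 3(a) and (b) apply unchanged to pairs of divided log spaces.

### 4.3. Proof of the Theorem

Let $(\mathcal X,\mathcal Z)$ be a pair over $\mathcal S$, and choose $g$ and $e$ as in (4). Let $\mathcal X_\bullet$ be the Čech nerve of $e$, and put $\mathcal Z_n=\mathcal Z\times_{\mathcal X}\mathcal X_n$.

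Fix $n$. The first projection gives a Zariski cover
$$
\mathcal X_n\to\mathcal X_0\to\mathcal X\times_{\mathcal S}\mathcal S'.
$$
Its base change $\mathcal Z_n\to\mathcal Z\times_{\mathcal S}\mathcal S'$ is also a Zariski cover. Hence $(\mathcal X_n,\mathcal Z_n)$ is a pair over $\mathcal S'$.

Both $\mathcal X_n$ and $\mathcal S'$ are representable, so by (D2) this pair comes from a strict pair. By (D3) and Proposition 5 it is good over $\mathcal S'$. By Lemma 3(a) it is good over $\mathcal S$.

This holds for every $n$. Lemma 3(b), applied to the cover $e$, shows that $(\mathcal X,\mathcal Z)$ is good over $\mathcal S$. ∎
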